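\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{The invariant measure of the Wonham filter on a cycle and exact information rates for hidden Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the invariant measure of the optimal filter for a cyclic Markov chain observed in white noise, with one sensor for each state. The number of states, the jump rates and the signal-to-noise ratio are arbitrary. This yields exact formulas for the mutual information rate and for the filtering and smoothing errors. As the cycle becomes long we obtain the limiting posterior, the overlap and the optimal tracking probability for a planted O'Connell--Yor polymer. A discrete time version evaluates Blackwell's measure and the information rate for cyclic chains in gamma noise. The proofs use a time reversal under which the reciprocal of the unnormalised filter solves a linear equation.
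\end{abstract}

\paragraph{2020 Mathematics Subject Classifications.} 60G35, 94A17, 60K35.

\section{Introduction}

Suppose that a Markov chain with two states and jump rates $\lambda_1,\lambda_2$ is observed in white noise. A classical calculation, going back to Wonham \cite{wonham}, shows that the posterior probability of the first state has stationary density proportional to
\begin{equation}\label{two}
x^{a_2-a_1-2}(1-x)^{a_1-a_2-2}\exp\Big(-\frac{a_1x}{1-x}-\frac{a_2(1-x)}{x}\Big),\qquad a_i=\lambda_i/\gamma,
\end{equation}
where $\gamma$ is the signal-to-noise ratio. The calculation is possible because the filter is a one-dimensional diffusion. With more states it is a multidimensional diffusion, in general not reversible. We solve its stationary equation for cyclic chains with any number of states.

Let $n\geq2$ and let $S$ be the chain on $\Z_n$ which jumps from $i$ to $i+1$ at rate $\lambda_i>0$. We observe
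\begin{equation}\label{obs}
dY_i(t)=\sqrt\gamma\,1_{\{S_t=i\}}\,dt+dW_i(t),
\end{equation}
where the $W_i$ are independent Brownian motions, independent of $S$. Any model in which the states emit equidistant vectors in isotropic noise reduces to this one, and in particular so does every two-state model. The \emph{Wonham filter} $\pi_i(t)=\P(S_t=i\mid Y_{[0,t]})$ is a Markov process on the simplex.

\begin{theorem}\label{thm:measure}
Let $a_i=\lambda_i/\gamma$. The filter has a unique invariant measure $m$, and its law converges to $m$ in total variation from every initial condition. The density of $m$ with respect to $d\pi_1\ldots d\pi_{n-1}$ is proportional to
\[
\bigg(\sum_{j\in\Z_n}\frac1{\lambda_j\lambda_{j+1}\pi_j}\bigg)\prod_{i\in\Z_n}\pi_i^{\,a_{i+1}-a_i-1}\exp\Big(-a_{i-1}\frac{\pi_{i-1}}{\pi_i}\Big).
\]
\end{theorem}

The invariant measure of a filter determines its long-run performance. It was introduced, in discrete time, by Blackwell \cite{blackwell} in order to express the entropy rate of a hidden Markov process, and evaluating it is the long-standing obstacle to using his formula. In white noise, Chigansky \cite{chig1,chig2} points out that no closed form is available beyond two states. Results for larger chains have therefore been asymptotic: see \cite{golubev,kz} for weak noise and \cite{chig1} for strong noise. To our knowledge Theorem \ref{thm:measure} is the first closed form for irreducible chains with three or more states in non-degenerate white noise. It relies on the cyclic structure, and we do not obtain a formula for a general generator.

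Write $I_t$ for the mutual information between $S_{[0,t]}$ and $Y_{[0,t]}$, and $e_i$ for the $i$-th coordinate vector. The information rate can be expressed through a single scalar random variable.

\begin{theorem}\label{thm:rate}
Let $\xi_1,\ldots,\xi_n$ be independent gamma variables with mean one and shape parameters $\lambda_i/\gamma$. Put $M=\xi_1\cdots\xi_n$ and $T=\sum_i1/\lambda_i$. Then
\[
I(\gamma):=\lim_{t\to\infty}\frac{I_t}{t}=\frac{T^{-1}\,\E\big[(M-1)^+\log M\big]-\gamma\,\P(M>1)}{\E\big[(M-1)^+\big]}.
\]
As $t\to\infty$, the filtering error $\E\|e_{S_t}-\pi(t)\|^2$ tends to $2I(\gamma)/\gamma$, and the smoothing error $\frac1t\int_0^t\E\|e_{S_r}-\E[e_{S_r}\mid Y_{[0,t]}]\|^2dr$ tends to $2I'(\gamma)$.
\end{theorem}

Each of the three expectations is a single contour integral of a product of gamma functions, see \eqref{contour}. The case of the two-state telegraph signal was worked out by Guo, Shamai and Verd\'u \cite{gsv}.

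On an infinite lattice, recovering a random walk from noisy images is the \emph{planted directed polymer} problem of Kim and Lamacraft \cite{kl}. They gave numerical and heuristic evidence that in one dimension the walk can be tracked at every noise level. Our next result solves the version in which the walk is a Poisson process. We write $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{thm:line}
Let $S$ be a Poisson process of rate $\lambda$ started from $0$, observed through \eqref{obs} for all $i\in\Z$, and let $a=\lambda/\gamma$. Let $(M_k)_{k\geq0}$ and $(M^*_k)_{k\geq0}$ be independent multiplicative random walks started from $1$. Their steps are gamma distributed with rate $a$, and with shape $a$ and $a+1$ respectively.
\begin{enumerate}[(i)]
\item As $t\to\infty$,
\[
I_t=\lambda\big(\psi(1+a)-\log a\big)\,t+O(1).
\]
The expected fraction of $[0,t]$ on which $S$ agrees with a sample from the posterior given $Y_{[0,t]}$ tends to $1-2a+2a^2\psi'(1+a)$.
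\item The recentred filter $(\pi_{S_t+k}(t))_{k\in\Z}$ converges in law in $\ell^1(\Z)$ to the random probability vector $\pi^*$ defined by
\[
\pi^*_k/\pi^*_0=1/M^*_k,\qquad \pi^*_{-k}/\pi^*_0=M_k,\qquad k\geq0.
\]
\item The largest probability with which $S_t$ can be guessed from $Y_{[0,t]}$ tends to
\[
\exp\Big(-\sum_{k\geq1}\frac1k\,\E\min(M_k,1)\Big).
\]
\end{enumerate}
\end{theorem}

There are two lines of work close to this theorem. Gerbino, Giachetti, Le Doussal and De Luca \cite{ggld} consider Gaussian and log-gamma measurements of a walk on the line, and use replicas to study the weak-monitoring continuum limit. Janjigian \cite{janjigian} and Georgiou and Sepp\"al\"ainen \cite{gs} found the real moment Lyapunov exponents of the O'Connell--Yor and log-gamma polymers. On the line, the information rate is formally obtained by differentiating such an exponent at order one. Our contribution on the line is a proof at every fixed noise level, derived from the solution on a finite cycle.

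We also treat discrete time, which is the setting of Blackwell's problem. Exact entropy rates are known there for certain degenerate observations, such as those containing a symbol which reveals the state \cite{hm,mmn}. No observation reveals the state in the following model.

Let $S$ be the stationary chain on $\Z_n$ which moves from $i$ to $i+1$ with probability $p_i\in(0,1)$, and stays at $i$ with probability $q_i=1-p_i$. Fix $c>0$ and set $b_i=c/q_i$ and $a_i=p_ib_i$. Given $S$, the observations $Y_i(t)$, $t\geq1$, are independent gamma variables of rate one. Their shape is $b_i$ if $S_t=i$, and $b_i+1$ otherwise.

\begin{theorem}\label{thm:discrete}
\begin{enumerate}[(i)]
\item Put $v_i=p_{i-1}\pi_{i-1}/(q_i\pi_i)$. The filter has a unique invariant measure, whose density is proportional to
\[
\bigg(\sum_{j\in\Z_n}\frac1{p_jp_{j+1}\pi_j}\bigg)\prod_{i\in\Z_n}\frac{v_i^{a_i}}{\pi_i(1+v_i)^{b_i+1}}.
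\]
\item Let $A_i,B_i$ be independent gamma variables of rate one and shapes $a_i$ and $c+1$. Put $M=\prod_i cA_i/(a_iB_i)$ and $T=\sum_i1/p_i$. Then
\[
\lim_{t\to\infty}\frac{I_t}t=\frac1T\sum_i\frac{\log b_i-\psi(b_i)}{p_i}+\frac{\E\big[(M-1)^+\big(\log(B_1/c)+T^{-1}\log M\big)\big]}{\E\big[(M-1)^+\big]}.
\]
\item For the walk on $\Z$ started from $0$, with constant parameters $p,q,b$,
\[
\lim_{t\to\infty}\frac{I_t}t=-p\log p-q\log q-\psi(b+1)+p\,\psi(pb+1)+q\,\psi(qb+1).
\]
\end{enumerate}
\end{theorem}

The differential entropy rate of $Y$ is obtained from (ii) by adding the mean entropy of the gamma observations given $S$.

The proofs start from the case of pure noise, in which the unnormalised filter is the partition function of a periodic polymer. For constant parameters its invariant measure is known to be a conditioned product measure, see Corwin, Gu and Sorensen \cite{cgs}. The presence of the signal biases the observations by the total partition function, and that measure is then no longer invariant. To correct it we need a harmonic function for the time-reversed polymer. Reversing time reverses the direction of every interaction, so the reciprocals of the partition functions evolve linearly. The required function is a linear combination of these reciprocals, and it is the first factor in Theorems \ref{thm:measure} and \ref{thm:discrete}.

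\section{Filters and directed polymers}\label{sec:prelim}

A linear time change reduces the continuous time model to $\gamma=1$, with rates $\lambda_i/\gamma$. We assume $\gamma=1$ except where $\gamma$ is displayed. We write $|Z|=\sum_iZ_i$ and use $\|\cdot\|$ for the Euclidean norm.

We recall some standard facts from filtering theory \cite{bc}. Let $\Q$ be a measure under which the $Y_i$ are independent standard Brownian motions, and let $Z$ solve the Zakai equation
\begin{equation}\label{zakai}
dZ_i=(\lambda_{i-1}Z_{i-1}-\lambda_iZ_i)\,dt+Z_i\,dY_i,\qquad Z(0)=\pi(0).
\end{equation}
Then $\pi=Z/|Z|$, and $|Z(t)|$ is the density of the $\P$-law of $Y_{[0,t]}$ with respect to its $\Q$-law. The process $\bar W(t)=Y(t)-\int_0^t\pi(r)dr$ is a Brownian motion under $\P$. On the cycle, $Z_i(t)\in(0,\infty)$ for all $i$ and all $t>0$. Under $\Q$, equation \eqref{zakai} describes the polymer of O'Connell and Yor \cite{oy}.

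The theorems of Duncan \cite{duncan} and of Guo, Shamai and Verd\'u \cite{gsv} state that
\begin{equation}\label{immse}
I_t=\frac\gamma2\int_0^t\big(1-\E\|\pi(r)\|^2\big)dr,\qquad
\frac{dI_t}{d\gamma}=\frac12\int_0^t\E\|e_{S_r}-\E[e_{S_r}\mid Y_{[0,t]}]\|^2dr.
\end{equation}
They hold for signals of finite energy, including those with countably many coordinates \cite{zakai}. The smoothing error is non-increasing in $\gamma$, so $I_t$ is concave in $\gamma$. Consequently, if $I_t/t$ converges to a differentiable function of $\gamma$, then its derivative converges as well.

Given an invariant measure $m$, we construct a \emph{stationary filter} as follows. Sample $\tilde\pi(0)$ from $m$, sample $S_0$ from $\tilde\pi(0)$, and let $\tilde\pi(t)$ be the law of $S_t$ given $\tilde\pi(0)$ and $Y_{[0,t]}$. Write $\tilde I_t$ and $I^0_t$ for the mutual information between $S_{[0,t]}$ and $Y_{[0,t]}$, conditional on $\tilde\pi(0)$ and on $S_0$ respectively. Given $S_0$, the variable $\tilde\pi(0)$ is independent of $(S,Y)$. The chain rule therefore gives $\tilde I_t-I_t^0=I(S_0;Y_{[0,t]}\mid\tilde\pi(0))$ and $I_t-I^0_t=I(S_0;Y_{[0,t]})$. Hence, in continuous or discrete time,
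\begin{equation}\label{side}
0\leq\tilde I_t-I^0_t\leq H_m\leq\log n,\qquad 0\leq I_t-I_t^0\leq\log n,
\end{equation}
where $H_m=-\int\sum_i\pi_i\log\pi_i\,m(d\pi)$.

We will twice use the following fact, which is proved by truncation. If $U$ and $U'$ have the same law and $U'-U$ is integrable, then $\E[U'-U]=0$.

\section{The filter on a cycle}

\subsection{Time reversal}

Let $X_i=\log Z_i$ and $u_i=\lambda_{i-1}e^{X_{i-1}-X_i}$. By It\^o's formula, $X$ has generator $\mathcal L$ under $\Q$, where
\[
\mathcal L=\tfrac12\Delta+\sum_i\big(u_i-\lambda_i-\tfrac12\big)\partial_i,\qquad
\hat{\mathcal L}=\tfrac12\Delta-\sum_i\big(u_{i+1}-\lambda_{i+1}-\tfrac12\big)\partial_i.
\]
In $\mathcal L$ the $i$-th particle is pushed by its predecessor, and in $\hat{\mathcal L}$ it is pushed by its successor. Set $V=\sum_i(u_i-\lambda_i\log u_i)$, and let $\dagger$ denote the formal adjoint with respect to Lebesgue measure.

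The next lemma is a form of the skew symmetry of exponentially reflecting Brownian motions \cite{oo}. We verify it by the splitting used by FitzGerald and Warren \cite{fw}, into a gradient drift and a divergence-free drift orthogonal to it.

\begin{lemma}\label{lem:reverse}
For every smooth $\varphi$ on $\R^n$ we have $\mathcal L^\dagger(e^{-V}\varphi)=e^{-V}\hat{\mathcal L}\varphi$.
\end{lemma}

\begin{proof}
Put $y_i=u_i-\lambda_i$ and $d_i=y_i+y_{i+1}-1$. Since $\partial_iV=y_{i+1}-y_i$,
\[
\mathcal L=\tfrac12(\Delta-\nabla V\cdot\nabla)+\tfrac12\,d\cdot\nabla,\qquad
\hat{\mathcal L}=\tfrac12(\Delta-\nabla V\cdot\nabla)-\tfrac12\,d\cdot\nabla.
\]
The first operator on each right hand side is symmetric with respect to $e^{-V}$. The second is antisymmetric, because the sums
\[
\nabla\cdot d=\sum_i(u_{i+1}-u_i),\qquad d\cdot\nabla V=\sum_i\big(y_{i+1}^2-y_i^2-y_{i+1}+y_i\big)
\]
both vanish on a cycle.
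\end{proof}

\begin{lemma}\label{lem:harmonic}
The functions $h=\sum_ie^{X_i}$ and $\varphi=\sum_je^{-X_j}/(\lambda_j\lambda_{j+1})$ satisfy $\mathcal Lh=0$ and $\hat{\mathcal L}\varphi=0$.
\end{lemma}

\begin{proof}
Direct calculation gives
\[
\mathcal Le^{X_i}=\lambda_{i-1}e^{X_{i-1}}-\lambda_ie^{X_i},\qquad
\hat{\mathcal L}e^{-X_j}=\lambda_je^{-X_{j+1}}-\lambda_{j+1}e^{-X_j}.
\]
The first expression sums to zero over $i$. After division by $\lambda_j\lambda_{j+1}$ the second becomes $e^{-X_{j+1}}/\lambda_{j+1}-e^{-X_j}/\lambda_j$, which sums to zero over $j$.
\end{proof}

\subsection{A sum over arcs}\label{sec:arcs}

Let $m$ denote the measure in Theorem \ref{thm:measure}. In this subsection we show that it can be normalised, and put it in a form suited to calculation. The variables
\[
x_i=\log\frac{\lambda_{i-1}\pi_{i-1}}{\lambda_i\pi_i}
\]
identify the open simplex with the hyperplane $\mathbb H=\{\sum_ix_i=0\}$. The measure $d\pi_1\ldots d\pi_{n-1}/\prod_i\pi_i$ becomes $dx=dx_1\ldots dx_{n-1}$.

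For $s,j\in\Z_n$ let $(s,j]$ be the arc $\{s+1,\ldots,j\}$, which is empty if $j=s$. Let $f_i(x)\propto\exp(\lambda_ix-\lambda_ie^x)$ be the density of $\log\xi_i$. Since $\prod_{i\in(s,j]}e^{x_i}=\lambda_s\pi_s/(\lambda_j\pi_j)$, we have
\begin{equation}\label{mixture}
\pi_s\,m(d\pi)=\frac1N\sum_{j\in\Z_n}\frac1{\lambda_s\lambda_{j+1}}\prod_{i\in(s,j]}e^{x_i}\prod_{i\in\Z_n}f_i(x_i)\,dx
\end{equation}
for a normalising constant $N$.

Fix a small $\epsilon>0$, and write $\oint$ for $\frac1{2\pi\mathrm i}\int_{\epsilon-\mathrm i\infty}^{\epsilon+\mathrm i\infty}dz$. Suppose that $\Phi(x)=\prod_i\Phi_i(x_i)$, where each $e^{\epsilon x}\Phi_i(x)f_i(x)$ is a Schwartz function. The integral of $\Phi\prod_if_i$ over $\mathbb H$ is a convolution evaluated at zero, so Fourier inversion gives
\begin{equation}\label{fourier}
\int_{\mathbb H}\Phi(x)\prod_if_i(x_i)\,dx=\oint\E\big[\Phi(\log\xi_1,\ldots,\log\xi_n)M^z\big].
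\end{equation}
Define
\[
G(z)=\E M^z=\prod_i\frac{\Gamma(\lambda_i+z)}{\Gamma(\lambda_i)\lambda_i^z},\qquad J=\E\big[(M-1)^+\big],\qquad K=\E\big[(M-1)^+\log M\big].
\]
The function $G$ decays exponentially along vertical lines. Cauchy's theorem gives $\oint(G(z+1)-G(z))=0$, and Mellin inversion gives
\begin{equation}\label{contour}
\begin{gathered}
\oint\frac{G(z)}z=\P(M>1),\qquad\oint\frac{G(z+1)}z=\E[M;M>1],\\
\oint\frac{G(z+1)-G(z)}z=J,\qquad\oint\frac{G(z+1)-G(z)}{z^2}=K.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:sum}
Let $\zeta\neq0$ and $g_i=1+\zeta/\lambda_i$. Put $R=\prod_ig_i$ and $w_{sj}=(\lambda_s\lambda_{j+1})^{-1}\prod_{i\in(s,j]}g_i$. Then, for each $s$ and each $i$,
\[
\sum_jw_{sj}=\frac{R-1}{\lambda_s\zeta},\qquad
\sum_{s,j\,:\,i\in(s,j]}w_{sj}=\frac{TR}\zeta-\frac{R-1}{\zeta^2}-\frac{R-1}{\lambda_i\zeta}.
\]
\end{lemma}

\begin{proof}
Write $g_{(s,j]}$ for the product over an arc. Adding the site $j+1$ to the arc increases this product by $\zeta g_{(s,j]}/\lambda_{j+1}$, so the first sum telescopes.

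In the second sum only $s\neq i$ contributes. For such $s$, summing over $j=i,\ldots,s-1$ gives $(R-g_{(s,i]})/(\lambda_s\zeta)$ in the same way. Telescoping at the other end of the arc gives $\sum_{s\neq i}g_{(s,i]}/\lambda_s=(R-g_i)/\zeta$. The total is $R(T-1/\lambda_i)/\zeta-(R-g_i)/\zeta^2$, which is the stated expression.
\end{proof}

We have $\E\xi_i^{z+1}/\E\xi_i^z=1+z/\lambda_i$. So the lemma applies with $\zeta=z$, and $G(z)R=G(z+1)$. By \eqref{fourier} and \eqref{contour}, the sum in \eqref{mixture} has integral $\oint G(z)\sum_jw_{sj}=J/\lambda_s$. Therefore
\begin{equation}\label{mass}
N=TJ\in(0,\infty),\qquad\int\pi_s\,dm=\frac1{T\lambda_s}.
\end{equation}

\subsection{The invariant measure and the information rate}

We use the following consequence of Echeverr\'{\i}a's theorem \cite[Theorem 4.9.17]{ek} and Doob's theorem \cite[Theorem 4.2.1]{dz}.

\begin{lemma}\label{lem:diffusion}
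Suppose the diffusion on $\R^d$ with generator $L=\frac12\Delta+b\cdot\nabla$, where $b$ is smooth, does not explode. If $\rho$ is a smooth positive probability density with $L^\dagger\rho=0$, then $\rho$ is the unique invariant law. The law at time $t$ converges to $\rho$ in total variation from every starting point.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Under $\P$ we have $dY=\pi\,dt+d\bar W$, and $\pi=\nabla\log h$. Since $\mathcal Lh=0$, the generator of $X$ under $\P$ is $Lg=h^{-1}\mathcal L(hg)$. Put $\rho=h\varphi e^{-V}$. Lemmas \ref{lem:reverse} and \ref{lem:harmonic} give
\[
L^\dagger\rho=h\,\mathcal L^\dagger(\varphi e^{-V})=he^{-V}\hat{\mathcal L}\varphi=0.
\]
Both $\rho$ and the drift of $L$ are unchanged by translation along $(1,\ldots,1)$. Hence $\rho$ also solves the stationary equation for the orthogonal projection of $X$ onto $\{\sum_iX_i=0\}$. This projection is a Brownian motion with smooth drift, and it does not explode because $Z$ stays in $(0,\infty)^n$.

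The projection is in bijection with $\pi$, and Lebesgue measure corresponds to a multiple of $d\pi_1\ldots d\pi_{n-1}/\prod_i\pi_i$. Moreover,
\[
h\varphi=\sum_j\frac1{\lambda_j\lambda_{j+1}\pi_j},\qquad
e^{-V}\propto\prod_i\pi_i^{\lambda_{i+1}-\lambda_i}e^{-\lambda_{i-1}\pi_{i-1}/\pi_i}.
\]
So $\rho$ corresponds to $m$, and it is integrable by \eqref{mass}. We conclude by Lemma \ref{lem:diffusion}, noting that a filter started on the boundary of the simplex enters the interior immediately.
\end{proof}

For $n=2$ the first factor is a multiple of $1/(\pi_1\pi_2)$, and we recover \eqref{two}.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Theorem \ref{thm:measure} and \eqref{immse}, $I_t/t$ converges to $I=\frac12\int(1-\|\pi\|^2)dm$, and the filtering error converges to $2I$. We convert this quadratic functional into one which Lemma \ref{lem:sum} can evaluate. From \eqref{zakai}, we have $d\log|Z|=\pi\cdot d\bar W+\frac12\|\pi\|^2dt$, and so
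\[
d\log\pi_i=\big(u_i-\lambda_i-\tfrac12+\pi_i-\tfrac12\|\pi\|^2\big)dt+(e_i-\pi)\cdot d\bar W.
\]
The function $u_i=\lambda_ie^{x_i}$ is $m$-integrable by \eqref{mixture}. Taking expectations for the stationary filter gives
\begin{equation}\label{linear}
I=1-\int(u_i-\lambda_i)\,dm-\int\pi_i\,dm.
\end{equation}

For $\sigma\in\{0,1\}$ we have $\E[\lambda_i(\xi_i-1)\xi_i^{z+\sigma}]=(z+\sigma)\E\xi_i^{z+\sigma}$. Sum \eqref{mixture} over $s$, and apply \eqref{fourier}, Lemma \ref{lem:sum} and \eqref{contour} in turn. We obtain
\begin{align*}
N\int(u_i-\lambda_i)\,dm&=\oint G(z)\sum_{s,j}\big(z+1_{\{i\in(s,j]\}}\big)w_{sj}\\
&=\oint G(z)\Big(T(R-1)+\frac{TR}z-\frac{R-1}{z^2}-\frac{R-1}{\lambda_iz}\Big)\\
&=T\,\E[M;M>1]-K-J/\lambda_i.
\end{align*}
Substitute this and \eqref{mass} into \eqref{linear}, and use $\E[M;M>1]=J+\P(M>1)$. The result is $I=(K/T-\P(M>1))/J$. Undoing the time change gives the formula for general $\gamma$. By \eqref{contour} it is differentiable in $\gamma$, so the statement about smoothing follows from \eqref{immse} and concavity.
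\end{proof}

We record some estimates for later use. If $\eta=\E M^{1/4}$, then elementary pointwise inequalities give
\begin{equation}\label{eta}
\P(M>1)\leq\eta,\qquad1-J=\E\min(M,1)\leq\eta,\qquad\big|K-\E[M\log M]\big|\leq2\eta.
\end{equation}
Also $\E[M\log M]=\sum_i(\psi(1+a_i)-\log a_i)$. As $\gamma\to\infty$ we have $\eta=O(\gamma^{-3n/4})$, and hence
\[
I(\gamma)=\frac1T\sum_i\Big(\log\frac\gamma{\lambda_i}+\psi(1)\Big)+o(1).
\]
The leading term, the mean jump rate times $\log\gamma$, has the form familiar from weak noise asymptotics \cite{chig2,golubev}. The formula also identifies the constant term.

\section{Tracking a Poisson process}

In this section all rates equal $a$, and a superscript $(n)$ refers to the cycle of length $n$. For a probability vector $\pi$ we write $\theta_s\pi=(\pi_{s+k})_k$. On the cycle we take $-n/2<k\leq n/2$ and extend by zero, so that $\theta_s\pi$ always belongs to $\ell^1(\Z)$.

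\subsection{Long cycles}

\begin{lemma}\label{lem:long}
As $n\to\infty$, the vector $\theta_{S_0}\tilde\pi^{(n)}(0)$ converges in law in $\ell^1(\Z)$ to $\pi^*$. The entropies $H_{m^{(n)}}$ are bounded by a constant $C=C(a)$.
\end{lemma}

\begin{proof}
Let $f$ and $f^*(x)=e^xf(x)$ be the densities of $\log M_1$ and $\log M_1^*$. For $r\geq1$ define the sum of convolutions
\[
F_r=\sum_{j=0}^{r-1}(f^*)^{\ast j}\ast f^{\ast(r-j)}.
\]
Since $f^*-f=-f'/a$, telescoping gives $(f^*)^{\ast r}-f^{\ast r}=-F_r'/a$. Therefore
\[
F_r(y)=a\big(\P(M_r^*>e^y)-\P(M_r>e^y)\big).
\]
In particular $0\leq F_r\leq a$. We have $\E\log M_1<0<\E\log M_1^*$, so $F_r(y)\to a$ for each $y$. With $\kappa=\E M_1^{1/2}<1$, we also have $F_n(0)=a\,\E[(M_n-1)^+]\geq a(1-\kappa)$.

By rotation invariance we may condition on $S_0=0$. By \eqref{mixture}, the conditional density of $(x_1,\ldots,x_n)$ on $\mathbb H$ is
\begin{equation}\label{equal}
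\frac1{F_n(0)}\sum_{j=0}^{n-1}\prod_{i\leq j}f^*(x_i)\prod_{i>j}f(x_i).
\end{equation}
In these coordinates, $\pi_k/\pi_0=e^{-x_1-\cdots-x_k}$ and $\pi_{-k}/\pi_0=e^{x_n+\cdots+x_{n-k+1}}$.

Fix $k$ and keep only the terms with $k\leq j\leq n-k-1$. This shows that the joint density of the first $k$ and last $k$ coordinates is at least
\[
\prod_{i\leq k}f^*(x_i)\prod_{i>n-k}f(x_i)\cdot\frac{F_{n-2k}(-y)}{F_n(0)},
\]
where $y$ is the sum of these $2k$ coordinates. The last ratio tends to one. By Scheff\'e's argument, the law of these coordinates converges in total variation to the product law. Thus any finite set of ratios $\pi_l/\pi_0$ converges in law to the corresponding ratios for $\pi^*$.

It remains to control the tails. Let $1\leq k\leq n-1$, and note that $\pi_k\leq(\pi_k/\pi_0)^{1/2}$. In the terms of \eqref{equal} with $j\geq k$, we write this bound as $e^{-(x_1+\cdots+x_k)/2}$. Integrating out the remaining coordinates and summing over $j$ produces a value of $F_{n-k}$, which is at most $a$. Since $\int e^{-x/2}f^*=\kappa$, these terms contribute at most $a\kappa^k/F_n(0)$ to $\E\pi_k$. In the terms with $j<k$, we write the same bound as $e^{(x_{k+1}+\cdots+x_n)/2}$. They contribute at most $a\kappa^{n-k}/F_n(0)$. Hence
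\[
\E\big[(\theta_{S_0}\tilde\pi^{(n)}(0))_k\big]\leq\frac{2\kappa^{|k|}}{1-\kappa},\qquad k\in\Z.
\]
The ratios $\pi^*_k/\pi^*_0$ are summable by the law of large numbers, so convergence in $\ell^1$ follows. Finally, the entropy of a probability vector $\nu$ on $\Z$ is at most $\log3+\log2\sum_k|k|\nu_k$, which gives the bound on $H_{m^{(n)}}$.
\end{proof}

Let $\pi^{(n)}(t)$ be the filter on the cycle which is also given $S_0$. The law of $\theta_{S_t}\pi^{(n)}(t)$ does not depend on the value of $S_0$. The next lemma compares this filter with the stationary one, uniformly in $n$.

\begin{lemma}\label{lem:forget}
For all $n$ and $t>0$ we have $\E\|\pi^{(n)}(t)-\tilde\pi^{(n)}(t)\|^2\leq2C/t$.
\end{lemma}

\begin{proof}
Denote the left hand side by $\delta(t)$. The stationary filter is the conditional expectation of $\pi^{(n)}(t)$ given $\tilde\pi^{(n)}(0)$ and $Y_{[0,t]}$. Therefore
\[
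\delta(t)=\E\|\pi^{(n)}(t)\|^2-\int\|\pi\|^2dm^{(n)}.
\]
Revealing $S_{[0,r]}$ can only increase the expected squared norm of the posterior of $S_{t+r}$. By the Markov property and rotation invariance, it raises this quantity to $\E\|\pi^{(n)}(t)\|^2$. So $\delta$ is non-increasing. Now \eqref{immse}, \eqref{side} and Lemma \ref{lem:long} give
\[
\tfrac12\,t\,\delta(t)\leq\tfrac12\int_0^t\delta(r)\,dr=\tilde I_t-I_t^0\leq C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}

We first compare the line and the cycle at a fixed time $t$, both started from $0$. On the line,
\[
Z_k(t)=\E'\Big[1_{\{S'_t=k\}}\exp\Big(\sum_i\int_0^t1_{\{S'_r=i\}}dY_i(r)-\frac t2\Big)\Big],
\]
where $\E'$ averages over an independent copy $S'$ of $S$. Define $Z^{(n)}$ by the same formula, with $S'$ reduced modulo $n$ and with the sensors $Y_0,\ldots,Y_{n-1}$. Regard it as a vector supported on $\{0,\ldots,n-1\}$.

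The two vectors differ only through paths with at least $n$ jumps. Hence the $\Q$-expectation of their $\ell^1$ distance is at most $2\P(S_t\geq n)$. By absolute continuity, $Z^{(n)}(t)\to Z(t)$ in $\ell^1$ in $\P$-probability. On the event $\{S_t<n\}$, the sensors $Y_0,\ldots,Y_{n-1}$ coincide up to time $t$ with those of the cyclic model driven by the same $S$ and $W$. It follows that
\begin{equation}\label{fixedtime}
\theta_{S_t}\pi^{(n)}(t)\to\theta_{S_t}\pi(t)\quad\text{in law in }\ell^1(\Z).
\end{equation}

\emph{Part (i).} By \eqref{fixedtime}, \eqref{immse} and dominated convergence, $I_t^{0,(n)}$ tends to the mutual information $I_t$ on the line. Theorem \ref{thm:rate} and \eqref{eta}, with $T=n/a$ and $\eta\to0$, show that the rates $I^{(n)}$ tend to $I=a(\psi(1+a)-\log a)$. By \eqref{side} and Lemma \ref{lem:long}, we have $0\leq tI^{(n)}-I^{0,(n)}_t\leq C$. Therefore $0\leq tI-I_t\leq C$.

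For general $\gamma$ the rate is $I(\gamma)=\lambda(\psi(1+\lambda/\gamma)-\log(\lambda/\gamma))$, with derivative $a-a^2\psi'(1+a)$. The probability that a posterior sample agrees with $S$ at time $r$ is one minus the smoothing error at time $r$. By \eqref{immse} and concavity, its time average tends to $1-2I'(\gamma)$.

\emph{Part (ii).} Let $g$ be bounded and $1$-Lipschitz on $\ell^2(\Z)$. Let $n\to\infty$ in Lemma \ref{lem:forget}, using Lemma \ref{lem:long} and \eqref{fixedtime}. This gives
\[
\big|\E g(\theta_{S_t}\pi(t))-\E g(\pi^*)\big|\leq\sqrt{2C/t}.
\]
The $\ell^1$ and $\ell^2$ topologies agree on the set of probability vectors, so the claim follows.

\emph{Part (iii).} The optimal probability is $\E\max_k\pi_k(t)$, which tends to $\E\max_k\pi^*_k$ by (ii). On the cycle, $\E\max_k\tilde\pi^{(n)}_k(0)$ is the probability that $\theta_{S_0}\tilde\pi^{(n)}(0)$ attains its maximum at $0$. The maximiser of $\pi^*$ is almost surely unique, so Lemma \ref{lem:long} allows us to pass to the limit:
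\[
\E\max_k\pi^*_k=\P(M_k<1\text{ for all }k\geq1)\,\P(M_k^*>1\text{ for all }k\geq1).
\]
A random walk $\Sigma$ with continuous steps stays negative with probability $\exp(-\sum_k\P(\Sigma_k>0)/k)$, by the Sparre Andersen formula \cite[Section XII.7]{feller}. Since $\P(M_k^*<1)=\E[M_k;M_k<1]$, we have $\P(M_k>1)+\P(M_k^*<1)=\E\min(M_k,1)$. This completes the proof.\qed

\section{Discrete time}

\subsection{Time reversal}

Let $\Q$ now be the law under which the $Y_i$ are independent gamma variables of shapes $b_i+1$. The likelihood ratio of state $i$ with respect to $\Q$ is $b_i/Y_i$. One step of the filter is therefore $\pi'=Z'/|Z'|$, where
\begin{equation}\label{step}
Z_i'=\frac{b_i}{Y_i}(q_i\pi_i+p_{i-1}\pi_{i-1})=\frac{c\,\pi_i(1+v_i)}{Y_i}.
\end{equation}
The conditional law of $Y$ given $\pi$ is $|Z'|\,d\Q$.

We reuse the notation of Section \ref{sec:arcs}, with $p_i$ in place of $\lambda_i$ and with $\xi_i=cA_i/(a_iB_i)$. Then $e^{x_i}=q_iv_i/p_i$, and the density of $\log\xi_i$ is $f_i(x_i)\propto v_i^{a_i}(1+v_i)^{-b_i-1}$. Let
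\[
\mu=\prod_if_i(x_i)\,dx,\qquad\varphi(\pi)=\sum_j\frac1{p_jp_{j+1}\pi_j}.
\]
The measure $m$ in Theorem \ref{thm:discrete} is proportional to $\varphi\mu$, and it satisfies \eqref{mixture}.

The following is a periodic form of the Burke property of Sepp\"al\"ainen's log-gamma polymer \cite{sep}, see also \cite{cgs}.

\begin{lemma}\label{lem:burke}
Put $\alpha_i=Y_iv_i/(1+v_i)$, $\beta_i=Y_i/(1+v_i)$ and $\hat Y_i=\alpha_i+\beta_{i-1}$. Then the map $(\pi,Y)\mapsto(\pi',\hat Y)$ preserves $\mu\otimes\Q$.
\end{lemma}

\begin{proof}
By \eqref{step}, $Z_i'=c\pi_i/\beta_i$. So the ratios associated with $\pi'$ are $v_i'=v_i\beta_i/\beta_{i-1}=\alpha_i/\beta_{i-1}$. Regard $(v,Y)\mapsto(\alpha,\beta)\mapsto(v',\hat Y)$ as bijections of $(0,\infty)^{2n}$. In logarithmic coordinates both preserve volume. Since $a_i+c=b_i$,
\[
\prod_i\frac{v_i^{a_i}\,Y_i^{b_i+1}e^{-Y_i}}{(1+v_i)^{b_i+1}}
=\prod_i\alpha_i^{a_i}\beta_i^{c+1}e^{-\alpha_i-\beta_i}
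=\prod_i\frac{(v_i')^{a_i}\,\hat Y_i^{b_i+1}e^{-\hat Y_i}}{(1+v_i')^{b_i+1}}.
\]
The composite map also preserves $\sum_i\log v_i$. It therefore preserves the measure which this density induces on each level set of that sum. One of these measures is a multiple of $\mu\otimes\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:discrete}}

\emph{Part (i).} For $0<\operatorname{Re}z<c$,
\[
\E\xi_i^z=\Big(\frac c{a_i}\Big)^z\frac{\Gamma(a_i+z)\Gamma(c+1-z)}{\Gamma(a_i)\Gamma(c+1)},\qquad
\frac{\E\xi_i^{z+1}}{\E\xi_i^z}=1+\frac{z}{p_i(c-z)}.
\]
So Lemma \ref{lem:sum} applies with $\zeta=z/(c-z)$. Equations \eqref{fourier} and \eqref{contour} remain valid with $G(z)=\E M^z$ and $\epsilon<c$. They give $N=cTJ<\infty$ and $\int\pi_s\,dm=1/(Tp_s)$.

To prove invariance we must show that, for $g\geq0$,
\[
\iint\varphi(\pi)\,|Z'|\,g(\pi')\,d\mu\,d\Q=\int\varphi g\,d\mu.
\]
Since $|Z'|=Z'_j/\pi'_j$ and $\beta_j=\hat Y_{j+1}/(1+v'_{j+1})$, we have
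\[
\frac{|Z'|}{\pi_j}=\frac c{\beta_j\pi_j'}=\frac{c\,(1+v_{j+1}')}{\hat Y_{j+1}\,\pi_j'}.
\]
By Lemma \ref{lem:burke} we may integrate out $\hat Y$ with $\pi'$ held fixed. This replaces $c/\hat Y_{j+1}$ by $c/b_{j+1}=q_{j+1}$, and the expression becomes $q_{j+1}/\pi_j'+p_j/\pi_{j+1}'$. Finally,
\[
\sum_j\frac1{p_jp_{j+1}}\Big(\frac{q_{j+1}}{\pi_j'}+\frac{p_j}{\pi'_{j+1}}\Big)=\sum_j\frac{q_{j+1}+p_{j+1}}{p_jp_{j+1}\pi_j'}=\varphi(\pi').
\]
This proves invariance. The filter reaches the open simplex within $n-1$ steps, and from there its transition kernel has a strictly positive density. Hence the invariant measure is unique.

\emph{Part (ii).} For the stationary filter, $\tilde I_t=tI$ with
\[
I=\E\log\frac{b_{S_1}}{Y_{S_1}}-D=\frac1T\sum_i\frac{\log b_i-\psi(b_i)}{p_i}-D,\qquad D=\E\log|Z'|.
\]
By \eqref{side}, $I_t/t\to I$. The variables $\log|Z'|$ and $\log(Z_i'/\pi_i)$ are integrable, and their difference is $\log\pi_i-\log\pi_i'$. They therefore have the same mean. Since $\E\log Y_i=\psi(b_i+1)-\P(S_1=i)/b_i$, equation \eqref{step} gives
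\begin{equation}\label{D}
D=\log c+\int\big(\log(1+v_i)-\psi(b_i+1)\big)\,dm+\frac1{Tp_ib_i}.
\end{equation}

For $\sigma\in\{0,1\}$, the beta integral gives
\[
\frac{\E[\log(1+A_i/B_i)\,\xi_i^{z+\sigma}]}{\E\xi_i^{z+\sigma}}=\psi(b_i+1)-\psi(c+1-z)+\frac\sigma{c-z}.
\]
By \eqref{mixture}, \eqref{fourier} and Lemma \ref{lem:sum}, $N$ times the integral in \eqref{D} equals
\begin{equation}\label{Dcontour}
\oint G(z)\Big(-\frac{T(R-1)(c-z)\psi(c+1-z)}z+\frac{TR}z-\frac{(R-1)(c-z)}{z^2}-\frac{R-1}{p_iz}\Big).
\end{equation}
Let $\tilde G(z)=\E[M^z\log B_1]=G(z)\psi(c+1-z)$. The recurrence for $\psi$ shows that
\[
G(z)(R-1)(c-z)\psi(c+1-z)=(c-z)\big(\tilde G(z+1)-\tilde G(z)\big)+G(z+1).
\]
As for $G$, we have $\oint(\tilde G(z+1)-\tilde G(z))=0$ and $\oint(\tilde G(z+1)-\tilde G(z))/z=\E[(M-1)^+\log B_1]$. The two terms $T\,\E[M;M>1]$ arising in \eqref{Dcontour} cancel, and it evaluates to
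\[
-cT\,\E\big[(M-1)^+\log B_1\big]-cK+J-J/p_i.
\]
The last term of \eqref{D}, multiplied by $N$, is $Jq_i/p_i$, which cancels $J-J/p_i$. Hence
\[
D=-\frac1J\,\E\big[(M-1)^+\big(\log(B_1/c)+T^{-1}\log M\big)\big],
\]
as required.

\emph{Part (iii).} Up to time $n-1$, a walk started from $0$ cannot wrap around a cycle of length $n$. So $I_{n-1}$ on the line equals $I^{0,(n)}_{n-1}$. By \eqref{side} it is within $\log n$ of $(n-1)I^{(n)}$. It therefore suffices to find the limit of $I^{(n)}$.

Here $T=n/p$, $a=pb$ and $c=qb$, and $M\to0$ almost surely. By \eqref{eta} and dominated convergence, $J\to1$ and
\begin{gather*}
K/T\to p\,\E[\xi_1\log\xi_1]=p\big(\psi(a+1)-\log a+\log c-\psi(c)\big),\\
\E\big[(M-1)^+\log(B_1/c)\big]\to\E[\xi_1\log(B_1/c)]=\psi(c)-\log c.
\end{gather*}
Thus
\[
I^{(n)}\to\log b-\psi(b)+p\big(\psi(pb+1)-\log(pb)\big)+q\big(\psi(qb)-\log(qb)\big).
\]
This is the stated expression, because $q\psi(qb)-\psi(b)=q\psi(qb+1)-\psi(b+1)$.\qed

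\end{document}
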